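\documentclass[pra,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\TB}{T_{\rm BKT}}
\newcommand{\EB}{E_{\rm B}}
\newcommand{\EF}{E_{\rm F}}
\newcommand{\nB}{n_{\rm B}}
\newcommand{\nF}{n_{\rm F}}
\newcommand{\vR}{v_{\rm R}}
\newcommand{\vD}{v_{\rm D}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hp}{\mathbf{h}_\bot}

\begin{document}

\title{Asymptotically exact Berezinskii-Kosterlitz-Thouless temperature and quantum phase transitions of a dilute two-dimensional spin-orbit-coupled Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Berezinskii-Kosterlitz-Thouless (BKT) temperature of a two-dimensional Fermi gas with a Zeeman field $h_z$ and any mixture of Rashba and Dresselhaus spin-orbit coupling, without the saddle-point approximation. The calculation becomes exact when the binding energy $\EB$ is large compared with the Fermi energy $\EF$ and the spin-orbit energy. Near the field at which dimers unbind, the gas realizes a single anisotropic $p$-wave resonance. We solve its renormalization-group flow and obtain $\TB$, the sound velocity and the topological transition field with no free parameters. Where saddle-point theory predicts phase separation, we find a stable uniform topological superfluid. It persists to arbitrarily high fields, in a window of binding energies near $2h_z$, with a critical temperature that falls only as $\EF/\ln\ln(h_z/\EF)$. At fixed $\EB$ we confirm that the Clogston limit is infinite beyond the saddle point. Finally, we prove that infinitely many trimers exist at the unbinding field when both Rashba and Dresselhaus terms are present. The low-density limit of this gas therefore differs qualitatively from the saddle-point phase diagram.
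\end{abstract}
\maketitle

\section{Introduction}

Spin-orbit coupling changes how a superfluid responds to a Zeeman field. It lets atoms in a single band pair through an $s$-wave interaction, and so offers a route to topological superfluidity \cite{Zhang08,Sato09}. In ultracold Fermi gases, both equal-Rashba-Dresselhaus (ERD) coupling \cite{Wang12,Cheuk12} and two-dimensional (2D) coupling \cite{Huang16} have been realized. The Berezinskii-Kosterlitz-Thouless (BKT) transition has been observed in a 2D Fermi gas without spin-orbit coupling \cite{Murthy15}.

The standard theory of the BKT temperature adds phase fluctuations to the saddle point. It was applied to the Rashba-only (RO) gas in Refs.~\cite{He12,Gong12}. Devreese, Tempere and S\'a de Melo extended it to a generic mixture of Rashba and Dresselhaus terms \cite{DTS14,DTS15}. They found that the ground state is always one of the uniform superfluid (US) phases \cite{Han12}, and that $\TB$ stays positive at every finite Zeeman field. In other words, the Clogston limit is infinite. Induced interactions have since been added for the Rashba gas \cite{Lee17}, and a sum rule gives the field-independent bound $\TB\le\EF/8$ \cite{Hazra19}.

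The saddle point, however, is not a controlled approximation for tightly bound pairs in 2D. It assigns the dimers a repulsion of order one, whereas the true repulsion is logarithmically small \cite{Petrov03}. These logarithms were explicitly left aside in Ref.~\cite{DTS15}. They matter most near the topological transition, where for weak spin-orbit coupling the saddle point gives a first-order jump and phase separation \cite{Zhou11,Thompson20}.

A controlled method exists for a related system, spinless fermions at an isotropic $p$-wave resonance. Nishida, Moroz and Son derived its renormalization-group equations and found an infinite tower of ``super Efimov'' trimers \cite{NMS13}; see also Ref.~\cite{Levinsen08} and the proof in Ref.~\cite{Gridnev14}. Fluctuations were found to destabilize that superfluid \cite{Jiang18}, and Yang, Jiang and Zhou used the running quartic coupling to locate its tricritical points \cite{Yang20}. A Gaussian-fluctuation calculation instead found a stable state \cite{Hu18}. We take our method from Refs.~\cite{NMS13,Yang20}. Their results do not carry over, because an isotropic resonance has two degenerate dimers, while spin-orbit coupling produces a single dimer with an anisotropic coupling to the atoms.

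In this paper we solve that problem and match it to the microscopic spin-orbit-coupled gas. The main result is Eq.~(\ref{TBKT}) for $\TB$. The two-body results and the trimer theorem are rigorous. The many-body results are asymptotic expansions whose omitted terms are controlled by power counting, as usual for dilute gases. They do not cover the regime in which $\EB$, $\EF$ and the spin-orbit energy are all comparable.

The paper has a few-body part and a many-body part. In Sec.~\ref{IIA} we define the model, and in Sec.~\ref{IIB} we find the field at which the dimer unbinds. We construct the low-energy Hamiltonian in Sec.~\ref{IIC}, and derive and solve its flow equations in Secs.~\ref{IID} and \ref{IIE}. Section~\ref{IIF} states the trimer theorem. We then turn to the zero-temperature phase diagram (Sec.~\ref{IIIA}), the sound velocity (Sec.~\ref{IIIB}), the BKT temperature (Sec.~\ref{IIIC}), the Clogston limit (Sec.~\ref{IIID}) and strong spin-orbit coupling (Sec.~\ref{IIIE}). We conclude in Sec.~\ref{IV}.

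\section{Few-body description and running couplings}

In this section we determine the interactions between atoms and dimers at low energy.

\subsection{Setting up the formalism}\label{IIA}

We use units $\hbar=2m=k_{\rm B}=1$, so that $\EF=2\pi n$ at density $n$. We write $\int_\kk=\int d^2k/(2\pi)^2$ and denote angular averages by $\langle\cdots\rangle$. The single-particle Hamiltonian is that of Ref.~\cite{DTS15}, shifted by a constant:
\begin{equation}
H_1(\kk)=k^2+h_z-h_z\sigma_z-\hp(\kk)\cdot\bm{\sigma}.
\end{equation}
Here $\hp=(-2\gamma k_y,2\alpha k_x,0)$, with $\alpha=(\vR+\vD)/2$ and $\gamma=(\vR-\vD)/2$. We take $\vR,\vD\ge0$, not both zero, so that $\alpha\ge|\gamma|$. Atoms in a spin singlet attract through a contact interaction of strength $g<0$. With a cutoff $\Lambda$ on the relative momentum,
\begin{equation}
\frac1{|g|}=\int_{k<\Lambda}\frac1{2k^2+\EB}.
\end{equation}

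For $h_z>2\alpha^2$ the lower band has a single minimum,
\begin{equation}\label{band}
\epsilon(\kk)=k^2+h_z-\sqrt{h_z^2+|\hp|^2}\ \ge\ a_xk_x^2+a_yk_y^2,
\end{equation}
where $a_x=1-2\alpha^2/h_z$ and $a_y=1-2\gamma^2/h_z$. The two sides agree up to $O(k^4)$. The lower-band spinor is $u(\kk)=(1,\zeta)+O(k^2)$, with $\zeta(\kk)=(i\alpha k_x-\gamma k_y)/h_z$. In terms of the rescaled momentum $\pp=(\sqrt{a_x}k_x,\sqrt{a_y}k_y)$ and its polar angle $\theta$,
\begin{gather}
|\zeta|^2=c\,p^2(1+\kappa\cos2\theta),\nonumber\\
c=\frac{\alpha^2/a_x+\gamma^2/a_y}{2h_z^2},\qquad
\kappa=\frac{\alpha^2/a_x-\gamma^2/a_y}{\alpha^2/a_x+\gamma^2/a_y}.\label{kappa}
\end{gather}
The anisotropy $\kappa$ is $0$ in the RO case and $1$ in the ERD case. The Jacobian of the rescaling is $J=(a_xa_y)^{-1/2}$.

Our expansion is organized by
\begin{equation}\label{params}
t=\ln\frac{\EB}{\EF},\quad \eta_0=\frac{\vR^2+\vD^2}{\EB},\quad \tau=\ln(1+\eta_0t).
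\end{equation}
Unless stated otherwise, we let $t\to\infty$ with $\tau$ bounded and with $(\vR^2+\vD^2)/\EF$ bounded away from zero. This includes the limit $\EB\to\infty$ at fixed $n$, $\vR$ and $\vD$. The symbol $\tilde O$ denotes an order of magnitude up to powers of $\ln t$. Sections~\ref{IIB} and \ref{IIF} involve no small parameter.

\subsection{Calculating the critical Zeeman field}\label{IIB}

Consider two atoms with momenta $\QQ/2\pm\kk$ and energy $z\le0$. Their free Hamiltonian minus $z$ is
\begin{equation}
X-\mathbf d\cdot\mathbf S-\hp(\kk)\cdot(\bm\sigma_1-\bm\sigma_2),
\end{equation}
where $X=2k^2+Q^2/2+2h_z-z$, $\mathbf d=\hp(\QQ)+2h_z\hat{\mathbf z}$, and $\mathbf S$ is the total spin. The last term couples the singlet to the Cartesian triplet vector $\mathbf y=2\hp(\kk)$. Splitting $\mathbf y$ into parts parallel and perpendicular to $\mathbf d$ gives
\begin{equation}
\mathbf y\cdot(X-\mathbf d\cdot\mathbf S)^{-1}\mathbf y=\frac{y_\parallel^2}{X}+\frac{Xy_\bot^2}{X^2-d^2}.
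\end{equation}
The singlet element $\mathcal G$ of the free resolvent is therefore given by
\begin{equation}\label{G}
\frac1{\mathcal G}=X-4\,\frac{X^2|\hp(\kk)|^2-[\hp(\kk)\cdot\hp(\QQ)]^2}{X\,[X^2-4h_z^2-|\hp(\QQ)|^2]}.
\end{equation}
Dimers are the zeros of $D(\QQ,z)=1/|g|-\int_{k<\Lambda}\mathcal G$.

Let $X_0$ be the value of $X$ at $\QQ=0$, and suppose $h_z\ge2\alpha^2$. Then
\begin{align}
X^2-X_0^2&\ge2h_zQ^2\ge|\hp(\QQ)|^2,\nonumber\\
X_0^2-4h_z^2&\ge8h_zk^2\ge4|\hp(\kk)|^2 .
\end{align}
Equation~(\ref{G}) now gives $1/\mathcal G\ge X_0[1-4|\hp(\kk)|^2/(X_0^2-4h_z^2)]$, which is the value of $1/\mathcal G$ at $\QQ=0$. Hence
\begin{equation}\label{Qzero}
D(\QQ,z)\ge D(0,z),
\end{equation}
and the lowest dimer has zero momentum.

At threshold, the radial integral gives for $\Lambda\to\infty$
\begin{gather}
8\pi D(0,0)=\ln\frac{2h_z}{\EB}-\langle\mathcal W(y)\rangle,\label{D00}\\
\mathcal W(y)=\int_0^\infty\!\!\frac{y\,dx}{(x+1)(x+2-y)}=\frac{y\ln(2-y)}{1-y},\nonumber
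\end{gather}
where $y=|\hp(\kk)|^2/(h_zk^2)$ depends only on the direction of $\kk$. This expression increases with $h_z$. We call its zero the critical field $h_c$.

In the RO case $\mathcal W$ diverges as $h_z\to2\alpha^2$, so $h_c>2\alpha^2$ always. In the ERD case $\langle\mathcal W\rangle\to\ln2+\pi/2$, so $h_c>2\alpha^2$ whenever $\EB>2e^{-\pi/2}\alpha^2$. For $\eta_0\ll1$,
\begin{equation}
h_c=\EB\left[\tfrac12+\eta_0\ln2+O(\eta_0^2)\right],\quad
\kappa\simeq\frac{2\vR\vD}{\vR^2+\vD^2}.
\end{equation}

Near threshold, set $W=Q^2/2-z$, with $\QQ$ rescaled. We show in the Appendix that
\begin{equation}\label{Dlog}
D(\QQ,z)=D(0,0)+\frac{Jc}{8\pi}W\ln\frac{h_z}{W}+O(W).
\end{equation}
Without spin-orbit coupling, $8\pi D=\ln[(2h_z+W)/\EB]$. For $\eta_0\ll1$ and $W,|h_z-h_c|\ll\EB$ we therefore have
\begin{equation}\label{Dweak}
8\pi\EB D\simeq2(h_z-h_c)+W\left[1+\eta_0\ln\frac{\EB}W\right],
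\end{equation}
with relative corrections $O(\eta_0)$ to each coefficient. This is the form of a 2D $p$-wave resonance, which we now use to build the low-energy theory.

\subsection{The atom-dimer Hamiltonian}\label{IIC}

Near $h_c$, the only particles with energy far below $\EB$ are lower-band atoms $\psi$ and dimers $\phi$. Both fields have the dimension of a momentum. The symmetry $\kk\to-\kk$, combined with $\sigma_z$, forbids kinetic terms linear in momentum, and the Pauli principle forbids a contact interaction between two $\psi$ atoms. The complete list of relevant and marginal terms is then
\begin{align}\label{Heff}
H=&\int d^2r\Big[|\nabla\psi|^2+\tfrac12|\nabla\phi|^2+\nu\,\phi^\dagger\phi\nonumber\\
&\qquad+\lambda_3\psi^\dagger\phi^\dagger\phi\psi+\tfrac12\lambda_4\phi^\dagger\phi^\dagger\phi\phi\Big]\nonumber\\
&+\frac w2\int_\qq\!\int_\kk\left[(\ee\cdot\kk)\,\psi^\dagger_{\qq/2+\kk}\psi^\dagger_{\qq/2-\kk}\phi_\qq+{\rm H.c.}\right].
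\end{align}
The complex unit vector $\ee$ is fixed by $\ee\cdot\kk\propto\zeta^*(\kk)$, so that $|\ee\cdot\hat\kk|^2=(1+\kappa\cos2\theta)/2$. The masses have relative corrections $O(\eta_0)$, which we drop. Power divergences are absorbed in the detuning $\nu$.

We define $\eta=w^2/(64\pi)$. The couplings depend on the energy scale, which we write as $\EB e^{-t}$. We treat $t$ as a running variable until Sec.~\ref{III}. Comparing Eq.~(\ref{Dweak}) with the dimer self-energy in Eq.~(\ref{self}) below gives $\eta=\eta_0$ and $\nu=2(h_z-h_c)$ at $t=0$.

The other two couplings are fixed in the range $1\ll t\ll1/\eta_0$, where spin-orbit coupling is still negligible. Here we use known properties of the ordinary equal-mass 2D Fermi gas \cite{Petrov03,Levinsen15}. It has no trimer or tetramer, and its atom-dimer and dimer-dimer scattering lengths are of order $\EB^{-1/2}$. As usual, we assume that it has no larger bound clusters either. For reduced mass $m_r$, the low-energy coupling is then $2\pi/\{m_r[t+O(1)]\}$, so
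\begin{equation}\label{match}
\lambda_3\simeq\frac{6\pi}t,\qquad\lambda_4\simeq\frac{4\pi}t\qquad(1\ll t\ll1/\eta_0).
\end{equation}
All couplings are now small, and we can follow them to lower energy in perturbation theory.

\subsection{Deriving the flow equations}\label{IID}

We integrate out a shell of width $dt$, for which $\int_\kk\to(dt/4\pi)\,k^2\langle\cdots\rangle$. In vacuum, the atom has no self-energy and $w$ has no one-loop vertex correction. Three contributions remain.

First, a dimer of energy $z$ and momentum $\qq$ acquires the self-energy
\begin{equation}\label{self}
\frac12\int_\kk\frac{w^2|\ee\cdot\kk|^2}{z-q^2/2-2k^2}={\rm const}-\Big(z-\frac{q^2}2\Big)\eta\,dt.
\end{equation}
Restoring the normalization of $\phi$ multiplies $\eta$, $\nu$ and $\lambda_3$ by $1-\eta\,dt$, and $\lambda_4$ by $1-2\eta\,dt$.

Second, an atom and a dimer at rest can scatter to momenta $\kk$ and $-\kk$, at an energy cost $3k^2/2$. They can do so directly through $\lambda_3$. Alternatively, the dimer splits into atoms $\pm\kk$ with amplitude $w\,\ee\cdot\kk$, at a cost $2k^2$. The atom $-\kk$ then binds to the atom at rest with amplitude $-w\,\ee^*\cdot\kk/2$. The reordering of the three atoms is cyclic and gives no sign. The total amplitude is
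\begin{equation}
V=\lambda_3+\tfrac14w^2|\ee\cdot\hat\kk|^2=\lambda_3+8\pi\eta(1+\kappa\cos2\theta).
\end{equation}
In second order, $\lambda_3$ changes by $-\int_\kk V^2/(3k^2/2)=-\langle V^2\rangle dt/(6\pi)$.

Third, a loop with only external dimers consists entirely of dimers or entirely of atoms. The dimer loop changes $\lambda_4$ by $-\lambda_4^2\int_\kk k^{-2}=-\lambda_4^2dt/(4\pi)$. The atom loops follow from the zero-point energy in a uniform field $|\phi|^2=\nB$,
\begin{equation}
\frac12\int_\kk\Big[k^2+\lambda_3\nB-\sqrt{(k^2+\lambda_3\nB)^2+w^2\nB|\ee\cdot\kk|^2}\Big].
\end{equation}
The coefficient of $\nB^2/2$ in this expression is
\begin{align}
&\int_\kk\left[\frac{\lambda_3w^2|\ee\cdot\kk|^2}{2k^4}+\frac{w^4|\ee\cdot\kk|^4}{8k^6}\right]\nonumber\\
&\qquad=\left[4\eta\lambda_3+32\pi\eta^2(1+\kappa^2/2)\right]dt.
\end{align}

Collecting these terms, we obtain
\begin{subequations}\label{flow}
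\begin{align}
\frac{d\eta}{dt}&=-\eta^2,\qquad\frac{d\nu}{dt}=-\eta\nu,\\
\frac{d\lambda_3}{dt}&=-\eta\lambda_3-\frac{(\lambda_3+8\pi\eta)^2+32\pi^2\kappa^2\eta^2}{6\pi},\label{flow3}\\
\frac{d\lambda_4}{dt}&=-\frac{\lambda_4^2}{4\pi}-2\eta\lambda_4+4\eta\lambda_3+16\pi\eta^2(2+\kappa^2).\label{flow4}
\end{align}
\end{subequations}
Higher loops carry one more power of the couplings and give relative corrections $\tilde O(1/t)$.

As a check, Eq.~(\ref{flow4}) at $\kappa=0$ coincides with Eq.~(8b) of Ref.~\cite{NMS13} after a change of units. Equation~(6) of that paper is our Eq.~(\ref{flow3}) with $\kappa^2$ replaced by $2$, the extra term coming from its second dimer.

\subsection{Solving the flow equations}\label{IIE}

In terms of $\tau=\ln(1+\eta_0t)$, for which $d\tau=\eta\,dt$, the first two equations give
\begin{equation}\label{etanu}
\eta=\eta_0e^{-\tau}=\frac{1-e^{-\tau}}t,\qquad\nu=2(h_z-h_c)e^{-\tau}.
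\end{equation}
We substitute
\begin{equation}\label{lambdas}
\lambda_3=8\pi\eta\,(u_3-1),\qquad\lambda_4=4\pi\eta\,u_4,
\end{equation}
and denote $d/d\tau$ by a prime. The remaining equations become
\begin{align}
u_3'&=-\tfrac43u_3^2-\tfrac23\kappa^2,\nonumber\\
u_4'&=-u_4^2-u_4+\mathcal S,\qquad\mathcal S=8u_3+4\kappa^2.\label{riccati}
\end{align}
Equation~(\ref{match}) requires $u_3\simeq3/(4\tau)$ and $u_4\simeq1/\tau$ as $\tau\to0$. Therefore
\begin{equation}\label{u34}
u_3=\frac{3s}4\cot s\tau,\qquad s=\frac{2\sqrt2}3\kappa,\qquad u_4=\frac{Y'}Y,
\end{equation}
where $Y=\tau+\frac52\tau^2+\cdots$ is the regular solution of
\begin{equation}\label{Yeq}
Y''+Y'=\left(6s\cot s\tau+4\kappa^2\right)Y.
\end{equation}
Its power series converges for $\tau<\pi/s$.

In the RO case $\mathcal S=6/\tau$. The coefficients of $Y=\sum_jy_j\tau^j$ then obey $j(j+1)y_{j+1}=(6-j)y_j$, so the series terminates:
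\begin{equation}\label{poly}
Y=\tau+\frac{5\tau^2}2+\frac{5\tau^3}3+\frac{5\tau^4}{12}+\frac{\tau^5}{24}+\frac{\tau^6}{720}.
\end{equation}
In this case the dimers repel each other at every scale.

For $\kappa>0$, the function $\mathcal S$ is positive up to
\begin{equation}
\tau_1=\frac1s\left(\frac\pi2+\arctan\frac\kappa{\sqrt2}\right)>2.31
\end{equation}
and negative between $\tau_1$ and $\pi/s$. Since $(e^\tau Y')'=e^\tau\mathcal SY$, both $Y$ and $Y'$ are positive up to $\tau_1$. Suppose that $Y'$ stayed positive up to $\pi/s$. The nonintegrable singularity $\mathcal S\simeq-6/(\pi/s-\tau)$ would then drive $Y'$ to $-\infty$, a contradiction. Hence $u_4$ has a first zero $\tau_c$, with
\begin{equation}\label{tauc}
\tau_1<\tau_c<\pi/s,\qquad u_4'(\tau_c)=\mathcal S(\tau_c)<0.
\end{equation}
We set $\tau_c=\infty$ for $\kappa=0$. In particular, $\lambda_4>0$ for every spin-orbit mixture as long as $\eta_0t\le9$.

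\subsection{Trimers at the critical field}\label{IIF}

The poles of $u_3$ suggest a tower of three-body bound states. We can prove their existence directly for the microscopic model, at any spin-orbit strength and any finite cutoff.

\textit{Theorem. Suppose that $\vR\vD\ne0$, $h_z>2\alpha^2$ and $D(0,0)=0$. Then the three-atom Hamiltonian at zero total momentum has purely discrete spectrum below zero. The number $N(E)$ of its levels below $E$ satisfies}
\begin{equation}\label{count}
\liminf_{E\to0^-}\frac{N(E)}{\ln\ln(h_z/|E|)}\ge\frac s\pi=\frac{2\sqrt2\,\kappa}{3\pi}>0,
\end{equation}
\textit{with $\kappa$ given by Eq.~(\ref{kappa}).}

The proof is in the Appendix. It does not use the flow equations, and it reproduces the density of poles of $u_3$.

The lowest dimer and trimer energies, $E_2$ and $E_3$, are continuous in $h_z$, and $E_2=0$ at $h_c$. Thus $E_3/3<\min(E_2/2,0)$ in an interval of fields around $h_c$. In that interval, a dilute superfluid of atoms and dimers cannot be the ground state as $n\to0$. For $\eta_0\ll1$ the trimers appear only at scales beyond $\tau=\pi/s$, so their binding energies are negligible at densities with $\tau<\tau_c$. We now turn to those densities.

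\section{The many-body problem beyond the saddle point}\label{III}

In this section we stop the flow at the scale $\EF$, so that $t$ and $\tau$ take the values in Eq.~(\ref{params}). We keep $\tau$ below and away from $\tau_c$. Then $\eta$, $\lambda_3$ and $\lambda_4$ are all $O(1/t)$, and $t\lambda_4$ is bounded away from zero.

\subsection{Zero-temperature phase diagram}\label{IIIA}

For a dimer condensate of density $\nB$, the thermodynamic potential per unit area is
\begin{align}
\Omega&=(\nu-2\mu)\nB+\tfrac12\lambda_4\nB^2+\Omega_{\rm F}(\tilde\mu,\nB),\label{Omega}\\
\Omega_{\rm F}&=\frac12\int_\kk\left(k^2-\tilde\mu-E_\kk+\delta/2\right).\nonumber
\end{align}
The integral is cut off at $k^2\sim\EF$, and
\begin{gather}
E_\kk=\sqrt{(k^2-\tilde\mu)^2+\delta\,k^2},\qquad\tilde\mu=\mu-\lambda_3\nB,\nonumber\\
\delta=32\pi\eta\,\nB(1+\kappa\cos2\theta).
\end{gather}

The omitted diagrams contain a noncondensed dimer. One of them, the virtual conversion of two atoms of the Fermi sea, is $O(\eta\mu^2)$. At that order it is independent of $\nB$, and it changes the atom density only by a fraction $O(1/t)$. All other terms, including the Bogoliubov zero-point energy, are at least quadratic in $\eta$, $\lambda_3$ and $\lambda_4$. They contribute $\tilde O(n^2/t^2)$.

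Stability is decided by the second derivatives of $\Omega_{\rm F}$. The first of these is
\begin{equation}\label{Obb}
\frac{\partial^2\Omega_{\rm F}}{\partial\nB^2}=\frac1{8\nB^2}\int_\kk\frac{\delta^2k^4}{E_\kk^3}\ge0,
\end{equation}
which tends to $2\eta\tilde\mu/\nB$ for $\tilde\mu\gg\delta$. Next, the substitution $k-|\tilde\mu|/k$ gives
\begin{equation}
-\frac{\partial^2\Omega_{\rm F}}{\partial\tilde\mu^2}=\int_\kk\frac{\delta\,k^2}{2E_\kk^3}\le\frac1{4\pi}\left\langle\frac\delta{\delta+2|\tilde\mu|-2\tilde\mu}\right\rangle\le\frac1{4\pi}.
\end{equation}
The mixed derivative is $O(\eta\ln\eta)=\tilde O(1/t)$. At fixed $\mu$ it follows that
\begin{equation}\label{stable}
\frac{d^2\Omega}{d\nB^2}=\lambda_4+\frac{\partial^2\Omega_{\rm F}}{\partial\nB^2}+\tilde O(t^{-2})>0.
\end{equation}
The uniform state is therefore stable, and to this order it evolves continuously with $h_z$.

For $\tilde\mu<0$ the spectrum has a direct gap, and the system is in the phase called d-US-0 in Ref.~\cite{DTS15}. For $\tilde\mu>0$ it is topological. In the ERD case it has one pair of nodes (the US-1 phase), and otherwise it is a gapped chiral superfluid \cite{Read00}. At the transition, $\mu=\lambda_3\nB$ and $\nB\simeq n/2$, so the condition $d\Omega/d\nB=0$ gives $\nu=(2\lambda_3-\lambda_4)n/2$. The transition field is
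\begin{equation}\label{htop}
h_{\rm top}=h_c+\tfrac12\eta_0\EF\,(4u_3-u_4-4)+\tilde O(\EF/t^2).
\end{equation}

Above this field, $\mu=\nu/2$ to leading order. The unbound atoms have density $\nF=\mu/(4\pi)$, and $\nB=(n-\nF)/2$. The spin polarization $P=\nF/n$ rises linearly up to a saturation field $h_s$:
\begin{equation}\label{pol}
P=\frac{h_z-h_c}{h_s-h_c},\qquad h_s=h_c+2\EF(1+\eta_0t).
\end{equation}
For $0<P<1$, the root-mean-square gap on the Fermi surface is
\begin{equation}\label{gap}
\Delta_p=\sqrt{\langle\delta\rangle\mu}=4\EF\sqrt{\eta P(1-P)}.
\end{equation}

When $\eta_0t\to0$, the Cooper logarithm can be as large as $t/2$, so we must check that phonon exchange does not change the pairing. The static induced interaction is $-2\lambda_3^2\nB/(q^2/2+2\lambda_4\nB)$. Its largest odd harmonic on the Fermi surface, multiplied by the density of states, has magnitude
\begin{equation}
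\frac9{4t}\,\frac{r-1}{r(r+1)},\qquad r=\sqrt{1+\frac{\tilde\mu}{\lambda_4\nB}}.
\end{equation}
The product with $t/2$ is below $0.2$ for all $r$, so no other channel becomes unstable. At fixed $P>0$ the product vanishes as $t^{-1/2}$, and Eq.~(\ref{gap}) is unaffected.

Let us compare this with the saddle point when $\eta_0t\to0$. For a small order parameter $\Delta$, that theory gives $\nB=\Delta^2/(8\pi\EB)$, a quartic term $\Delta^4/(16\pi\EB^2)$, and a shift $\Delta^2/\EB$ of the atomic energies. It thus amounts to $\lambda_3=\lambda_4=8\pi$. For $0<P<1$ this gives
\begin{equation}
\frac{d^2\Omega_{\rm sp}}{d\nB^2}=\lambda_4-\frac{\lambda_3^2}{4\pi}=-8\pi.
\end{equation}
The saddle point has no stable uniform state in this window, while Eq.~(\ref{stable}) shows that the true gas has one. The description of a polarized molecular gas as a Bose-Fermi mixture is well known without spin-orbit coupling \cite{Pieri06,Taylor07}. Equations~(\ref{etanu})--(\ref{Yeq}) extend it to finite $\eta_0t$, where spin-orbit coupling changes both interactions at leading order.

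\subsection{Sound velocity and self-binding}\label{IIIB}

The Hamiltonian~(\ref{Heff}) is Galilean invariant, so the sound velocity obeys $c_s^2=2n\,d\mu/dn$. Equations~(\ref{Omega}) and (\ref{Obb}) give $dn/d\mu\simeq4/(\lambda_4+2\eta\mu/\nB)$ for fixed $0<P<1$. Therefore
\begin{equation}\label{sound}
c_s^2=\eta\EF\left[u_4(\tau)+\frac{4P}{1-P}\right].
\end{equation}
The same formula holds with $P=0$ for $h_c-h_z$ positive and of order $\EF$. On the scale of $\EF$, the topological transition appears as a kink in $c_s(h_z)$.

We can also see what happens when $\tau$ reaches $\tau_c$. At $h_z=h_c$ the energy density is $n^2f$, with $f=\pi\eta u_4/2+\tilde O(t^{-2})$. The remainder depends on $n$ only through the running couplings, so its derivative with respect to $\ln n$ is of higher order. Near $\tau_c$ we then have
\begin{equation}
\dot f\equiv\frac{df}{d\ln n}\simeq-\frac\pi2\eta^2\mathcal S(\tau_c)>0.
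\end{equation}
The pressure $n^2(f+\dot f)$ vanishes at a density $n_0$ given by
\begin{equation}\label{n0}
\ln(\EB/n_0)\simeq(e^{\tau_c}-1)/\eta_0 .
\end{equation}
At this density the energy per particle is $-n_0\dot f<0$, and $d\mu/dn\simeq\dot f>0$. For $\kappa>0$ the uniform branch thus ends in a self-bound liquid, as happens in 2D Bose mixtures \cite{Petrov16}. Since $u_3(\tau_c)<0$, we have $\tilde\mu\simeq-\lambda_3\nB>0$, so this liquid is topological. Its density is extremely small for $\eta_0\ll1$.

\subsection{Berezinskii-Kosterlitz-Thouless critical temperature}\label{IIIC}

We use the result of Prokof'ev, Ruebenacker and Svistunov \cite{PRS01}, which builds on Ref.~\cite{Fisher88}. A 2D Bose gas with mass $M$ and interaction $U|\phi|^4/2$, where $MU\to0$, has its BKT transition at the density
\begin{equation}\label{PRS}
\nB=\frac{MT}{2\pi}\ln\frac C{MU},\qquad C=380\pm3.
\end{equation}
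Its chemical potential there is of order $MUT\ln(1/MU)$. The constant $C$ belongs to the full classical $|\phi|^4$ theory, so it includes amplitude fluctuations and vortices. In our units $M=1$, and $\nB$ now counts all dimers.

To apply Eq.~(\ref{PRS}), we integrate out the atoms at a temperature $T\sim\EF/\ln t$, which the result will confirm. An atom loop with $2j$ conversion vertices and $l$ density vertices is proportional to $\eta^j\lambda_3^l$. It is infrared finite because fermionic Matsubara frequencies do not vanish. Its coefficient grows at most as a power of $\EF/T$. The induced vertex with $2(j+l)$ dimer legs is thus $\tilde O(t^{-j-l})$.

The quadratic terms therefore change the dimer chemical potential by $\tilde O(\EF/t)$ and its kinetic term by a fraction $\tilde O(1/t)$. The quartic coupling becomes $U=\lambda_4+\tilde O(t^{-2})$, and higher vertices are negligible. At the transition we have $\mu=\nu/2+\tilde O(\EF/t)$, and the number equation reads
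\begin{equation}
n=\frac T\pi\ln\frac C{\lambda_4}+\frac T{4\pi}\ln\left(1+e^{\nu/2T}\right)+o(T).
\end{equation}
Inserting Eqs.~(\ref{etanu}) and (\ref{lambdas}), we arrive at our main result:
\begin{widetext}
\begin{equation}\label{TBKT}
\frac{\EF}{\TB}=2\ln\left[\frac{C\,\ln(\EB/\EF)}{4\pi(1-e^{-\tau})}\,\frac{Y(\tau)}{Y'(\tau)}\right]
+\frac12\ln\left[1+\exp\left(\frac{(h_z-h_c)\,e^{-\tau}}{\TB}\right)\right]+o(1).
\end{equation}
\end{widetext}
Here $\tau$ is defined in Eq.~(\ref{params}), $h_c$ is the zero of Eq.~(\ref{D00}), and $Y$ solves Eq.~(\ref{Yeq}). In the RO case $Y$ is the polynomial~(\ref{poly}).

Equation~(\ref{TBKT}) holds for $|h_z-h_c|=O(\EF)$, provided that $(h_s-h_z)/\EF$ is positive and bounded away from zero. It therefore covers both sides of the topological transition. The solution is unique, because the right-hand side multiplied by $\TB$ increases with $\TB$.

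At lower fields the dimer binding energy $\epsilon_b$ greatly exceeds $\EF$. The atoms then decouple at $t_b=\ln(\EB/\epsilon_b)$, and only the first term of Eq.~(\ref{flow4}) remains below that scale. This gives
\begin{equation}\label{low}
\frac{\EF}{\TB}=2\ln\left[C\left(\frac1{\lambda_4(t_b)}+\frac{t-t_b}{4\pi}\right)\right]+o(1).
\end{equation}
For $\epsilon_b\sim\EB$, the square bracket becomes $Ct/(4\pi)$, and we recover the molecular result of Ref.~\cite{Petrov03}. Equations~(\ref{TBKT}) and (\ref{low}) replace the saddle-point value $\EF/8$ and its abrupt drop at the critical field.

Weak spin-orbit coupling favors superfluidity near $h_c$ in two ways. It widens the window $h_s-h_c$ by the factor $1+\eta_0t$. It also strengthens the dimer repulsion, $\lambda_4=(4\pi/t)[1+2\tau+O(\tau^2)]$, which raises $\TB$ at fixed polarization.

\subsection{The Clogston limit}\label{IIID}

There are two ways to reach high fields. In the first, we fix $n$, $\vR$, $\vD$ and a polarization $0<P<1$, and increase $\EB$ together with $h_z$. By Eq.~(\ref{pol}), the allowed values of $\EB$ fill a window of width $4\EF$ near $2h_z$. Then $\tau\to0$, and Eq.~(\ref{TBKT}) becomes
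\begin{equation}\label{high}
\TB=\frac{(1-P)\,\EF}{2\ln\left[\dfrac C{4\pi}\ln\dfrac{2h_z}{\EF}\right]+o(1)}.
\end{equation}
The uniform topological phase thus exists at arbitrarily large Zeeman field, and its critical temperature falls only as a double logarithm. The gap~(\ref{gap}) is smaller than $\TB$ and decreases as $h_z^{-1/2}$ along this path. Freezing out the fermionic quasiparticles therefore requires a lower temperature than superfluidity does.

In the second way, we fix $\EB$ and increase $h_z$ beyond $h_s$. The dimers are then virtual, and the atoms form a weakly interacting Fermi liquid with $J\mu=2\EF$. Their pairing amplitude is the two-body $T$ matrix $-2\zeta^*(\kk')\zeta(\kk)/D$, where $D$ stands for ${\rm Re}\,D(0,2\mu)$. Medium corrections contain a further factor of this amplitude or of $\lambda_3$. They are relatively small once $h_z-h_s\gtrsim\EF$. To logarithmic accuracy, the Cooper instability occurs at
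\begin{equation}
D=\int_\kk2|\zeta|^2\,\frac{\tanh[(\epsilon-\mu)/2T]}{2(\epsilon-\mu)}\simeq\frac{c\EF}\pi\ln\frac{\EF}T,
\end{equation}
where the integral runs over the neighborhood of the Fermi surface. At weak coupling $\TB$ has the same exponent as this temperature. Using Eqs.~(\ref{Dweak}) and (\ref{D00}), we find
\begin{equation}\label{tail}
\ln\frac{\EF}{\TB}\simeq
\begin{cases}
\dfrac{h_z-h_s}{4\eta_0\EF},&\EF\lesssim h_z-h_s\ll\EB,\\[3mm]
\dfrac{h_z^2\ln(2h_z/\EB)}{2\EF(\vR^2+\vD^2)},&h_z-h_s\gtrsim\EB.
\end{cases}
\end{equation}
The Clogston limit is therefore infinite beyond the saddle point as well. The mapping to a weakly coupled $p$-wave gas in this regime is known at the saddle-point level \cite{He13}. We do not calculate the prefactor of the exponential, or the narrow crossover near $h_s$.

\subsection{Arbitrary spin-orbit strength}\label{IIIE}

Finally, we fix $\EB$ and the spin-orbit coupling, with $h_c>2\alpha^2$, and let $n\to0$. By Eq.~(\ref{Dlog}), the logarithm then dominates the dimer propagator. The Hamiltonian~(\ref{Heff}) again applies, in rescaled coordinates, with $\eta\simeq1/t$, $\tau\simeq\ln t$, and $\EF$ replaced by $\EF/J$. Only the two integration constants of Eq.~(\ref{riccati}) are unknown. If deeply bound clusters exist at strong coupling, what follows refers to the gas branch.

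In the RO case these constants drop out. The general solution has $u_3=3/[4(\tau-\tau_0)]$. The corresponding $Y$ is the polynomial~(\ref{poly}) in $\tau-\tau_0$, plus a multiple of an exponentially decaying solution. Apart from fine-tuned initial data, it follows that $u_4\simeq6/\tau$ and $\lambda_4\simeq24\pi/(t\ln t)$. This still dominates all the $\tilde O(t^{-2})$ terms dropped above. At $h_z=h_c$ the Rashba gas is therefore stable, with
\begin{equation}\label{RO}
\Big(1-\frac{2\alpha^2}{h_c}\Big)\frac{\EF}{\TB}=2\ln\frac{C\,t\ln t}{24\pi}+\frac{\ln2}2+o(1).
\end{equation}

The fixed point $u_3=u_4=0$ that this flow approaches has a simple form. For $\kappa=0$ and $\nu=0$, its Hamiltonian is a sum of squares,
\begin{gather}
H=\int d^2r\left(\mathcal Q^\dagger\mathcal Q+\tfrac12|\nabla\phi|^2\right),\nonumber\\
\mathcal Q=-i\sqrt2\,\ee^*\!\cdot\nabla\psi+\sqrt{8\pi\eta}\,\phi\,\psi^\dagger .
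\end{gather}
Normal ordering produces $\lambda_3=-8\pi\eta$, together with exactly the counterterm that tunes the dimer to threshold. The fixed-point Hamiltonian thus binds no cluster of any size. A similar operator, with a classical pair field, underlies the parent Hamiltonians of Ref.~\cite{Wang17}. For $\kappa>0$ the equation for $u_3$ has no fixed point, in agreement with the theorem of Sec.~\ref{IIF}.

\section{Summary and conclusions}\label{IV}

We have given a controlled description of the dilute 2D Fermi gas with Rashba-Dresselhaus coupling in a Zeeman field. In the first part of the paper we found the critical field, reduced the problem to a single anisotropic $p$-wave resonance, and solved the flow of its couplings. In the second part we used these couplings to calculate the phase diagram and the critical temperature.

There are three main findings. (1) The BKT temperature is given by Eqs.~(\ref{TBKT}) and (\ref{low}), which include amplitude fluctuations, vortices and the logarithmic interactions absent from the saddle point. (2) The phase separation predicted at large binding energy is replaced by a uniform topological superfluid. Its critical temperature decreases only as $1/\ln\ln h_z$ when $\EB$ follows the field, and it remains positive at every field when $\EB$ is fixed. (3) The low-density limit at the critical field depends on the type of spin-orbit coupling. The RO gas stays stable. Mixtures of Rashba and Dresselhaus terms, including ERD, have infinitely many trimers, and for weak spin-orbit coupling their uniform branch ends in a self-bound topological liquid.

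The expansion parameter is $1/\ln(\EB/\EF)$, so the asymptotic formulas are approached slowly. They provide limits that any approximate theory or simulation of the full crossover must reproduce.

\appendix
\section{Threshold expansion and proof of the trimer theorem}

Throughout this appendix we use rescaled momenta and set $h_z=1$.

\subsection{The two-body function}

In the band basis, $\mathcal G$ is a sum of four terms. Their total is even in $\QQ$, and it is smooth except for the term with both atoms in the lower band, near $\kk=0$. Let $|{\rm S}\rangle$ denote the singlet. Then
\begin{equation}\label{overlap}
\langle{\rm S}|u(\kk_1)\otimes u(\kk_2)\rangle=\zeta(\kk_2-\kk_1)/\sqrt2,
\end{equation}
up to cubic terms. The singular term is therefore $2|\zeta(\kk)|^2/(2k^2+W)+R$.

The remainder $R$ comes from quartic corrections to the numerator and the denominator. It is even in $\QQ$. By Eq.~(\ref{band}), the derivatives $\partial_zR$ and $\partial_\QQ^2R$ are bounded. Hence $R$ and the smooth terms differ from their threshold values by $O(W)$. The rest of $D(\QQ,z)-D(0,0)$ is
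\begin{equation}
J\!\int_\kk\frac{|\zeta(\kk)|^2}{k^2}\,\frac{W}{2k^2+W}=\frac{Jc}{8\pi}W\ln\frac1W+O(W),
\end{equation}
where the integral runs over a fixed small disk. This proves Eq.~(\ref{Dlog}).

\subsection{The three-body quadratic form}

On antisymmetric states of zero total momentum, the Hamiltonian is $H_0-3|g|A^\dagger A$. The bounded operator $A$ projects atoms 1 and 2 on the singlet and integrates over their relative momentum. By the Birman-Schwinger principle, for $E<0$ the number $N(E)$ equals the largest dimension of a subspace on which
\begin{equation}
\Gamma_E=1/|g|-3A(H_0-E)^{-1}A^\dagger
\end{equation}
is negative.

On functions already odd in atoms 1 and 2, the antisymmetrizer is one third of the sum of the three cyclic permutations. The identity gives the multiplication operator $D(-\pp,E-H_1(\pp))$, where $\pp$ is the momentum of atom 3. By Eq.~(\ref{Qzero}), this is at least $D(0,E)>0$. The other two permutations give equal exchange terms. Their kernel is bounded and compactly supported, so it defines a compact operator. Thus $N(E)$ is finite for every $E<0$, and the negative spectrum is discrete.

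We now restrict $\Gamma_E$ to functions $u(\pp)\chi(\pp)$ supported at small $p$:
\begin{align}
\Gamma_E[\chi]={}&J\!\int_\pp D(-\pp,E-\epsilon(\pp))\,|\chi(\pp)|^2\nonumber\\
&+J^2\!\int_\pp\!\int_\qq\chi^*(\pp)K(\pp,\qq)\chi(\qq).
\end{align}
With $\mathbf r=-\pp-\qq$, and a sum over the two bands $b$ of the exchanged atom,
\begin{equation}
K=-2\sum_b\frac{\langle{\rm S}|u(\qq)\otimes u_b(\mathbf r)\rangle\langle u_b(\mathbf r)\otimes u(\pp)|{\rm S}\rangle}{\epsilon(\pp)+\epsilon(\qq)+\epsilon_b(\mathbf r)-E}.
\end{equation}
The upper band contributes $1/2$ at zero momenta and energy. Using Eq.~(\ref{overlap}) for the lower band, we get
\begin{equation}\label{K}
K=\frac{\zeta(\pp+2\qq)\,\zeta^*(2\pp+\qq)}{2(p^2+q^2+\pp\cdot\qq)+|E|}+\frac12+O(p+q+|E|).
\end{equation}

\subsection{Trial functions}

We split the kernel according to which momentum is larger, as in the leading-logarithm analysis of Ref.~\cite{NMS13}, and bound the errors. Set $\ell=\ln(1/p^2)$ and $\chi=f(\ell,\theta)/p^2$. Let $f$ be supported in $[\ell_0,\ell_1]$, where
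\begin{equation}
\ell_1=\tfrac12\ln(1/|E|),\qquad\ell_0=2\ln\ell_1 .
\end{equation}
On this support, $p\le1/\ell_1$ and $|E|/p^2\le e^{-\ell_1}$. Equations~(\ref{Dlog}) and (\ref{K}) then give
\begin{align}
D&=\frac{3Jc}{16\pi}\,p^2\,[\ell+O(1)],\\
K&=c\,(1+\kappa\cos2\theta_>)+\tfrac12+O\big(e^{-|\ell-\ell'|/2}+\ell_1^{-1}\big),\nonumber
\end{align}
where $\theta_>$ is the angle of the larger of $\pp$ and $\qq$.

By the Schur test, both error kernels are bounded uniformly in $E$ with respect to the norm $\|f\|^2=\int d\ell\,\langle|f|^2\rangle$. The constant part of $K$ drops out if $\int d\ell\,\langle f\rangle=0$. For such $f$,
\begin{align}
&\frac{64\pi^2}{3J^2c}\Gamma_E=\int d\ell\,\ell\,\langle|f|^2\rangle+O(\|f\|^2)\nonumber\\
&\quad+\frac{8\kappa}3\,{\rm Re}\int d\ell\,\langle f^*\cos2\theta\rangle\int_\ell^{\ell_1}d\ell'\,\langle f(\ell')\rangle .
\end{align}

Let $F(\ell)$ vanish at $\ell_0$ and $\ell_1$, and choose
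\begin{equation}
f=-\frac{dF}{d\ell}-\sqrt2\,s\,\frac F\ell\cos2\theta .
\end{equation}
The map $F\mapsto f$ is linear and injective, and $\int_\ell^{\ell_1}d\ell'\langle f\rangle=F(\ell)$. In particular, the condition $\int d\ell\,\langle f\rangle=0$ holds. Using $8\kappa/(3\sqrt2)=2s$ and the variable $x=\ln\ell$, we find
\begin{equation}
\frac{64\pi^2}{3J^2c}\Gamma_E\le\int dx\left[(1+\varepsilon)\Big|\frac{dF}{dx}\Big|^2-(1-\varepsilon)s^2|F|^2\right],
\end{equation}
where $\varepsilon=O(1/\ell_0)$.

The $x$ interval has length $L=\ln(\ell_1/\ell_0)$. The right-hand side is negative on the span of its first $j$ Dirichlet modes whenever
\begin{equation}
\frac{j\pi}L<s\sqrt{\frac{1-\varepsilon}{1+\varepsilon}}.
\end{equation}
As $E\to0^-$, we have $\varepsilon\to0$ and $L/\ln\ln(1/|E|)\to1$. Finally, $\vR\vD\ne0$ implies $\alpha^2>\gamma^2$, and hence $\kappa>0$. This proves Eq.~(\ref{count}).

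\end{document}
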